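\documentclass[12pt,a4paper,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Multi-kink solitons and their differential configurational complexity in the Chern-Simons O(3)-sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within the circularly symmetric ansatz, we prove that the Chern-Simons O(3)-sigma model with a logarithmic potential supports finite-energy solitons with arbitrarily many kinks. Earlier work reported a single Bogomol'nyi-Prasad-Sommerfield (BPS) kink in this model and concluded that multi-kinks are absent. We show that this BPS kink does not exist, and we solve the second-order field equations instead, for a wide class of potentials. For an explicit range of the Chern-Simons coupling $\kappa$, every number of kinks occurs at every winding number $N\geq3$. For arbitrary $\kappa$ there are infinitely many solitons once $N\geq\max(3,C\kappa)$, and the linear growth in $\kappa$ is optimal. The value $N=3$ is sharp: for $N=1,2$ the number of kinks is bounded, and its maximum is of order $\ln(1/\kappa)$ as $\kappa\to0$. Finally, the differential configurational complexity (DCC) is finite on each multi-kink constructed for $N\geq3$, and it diverges with the number of kinks.
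\end{abstract}

\maketitle

\section{Introduction}

The planar O(3)-sigma model has solitons of every degree, but scale invariance leaves their size undetermined. In 1995, Schroers broke this invariance by gauging a U(1) subgroup with a Maxwell field \cite{Schroers}. Chern-Simons versions, whose solitons carry both charge and flux, appeared soon afterwards \cite{Ghosh,Kimm,ATY}.

Most rigorous results on these models rest on the Bogomol'nyi-Prasad-Sommerfield (BPS) method. For one special family of potentials it reduces the field equations to first order, and the reduced equations have an extensive existence theory \cite{ATY,ChoeNam,ChoeHan,BLLO,Garcia}. For the Chern-Simons O(3)-sigma model away from this family, the results known to us are numerical \cite{Arthur}. Neighboring theories are better understood. Chen, Guo, Spirn and Yang constructed non-self-dual Chern-Simons-Higgs vortices \cite{CGSY}, and Jin, Seok and Yuan studied one-kink ground states of a Chern-Simons gauged Landau-Lifshitz equation \cite{JSY}. Profiles with several rings or nodes have been found numerically in chiral magnets \cite{BH} and in a Skyrme-Chern-Simons model \cite{NLT}.

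Logarithmic interactions go back to Rosen \cite{Rosen} and to Bialynicki-Birula and Mycielski \cite{BBM}. Lima and Almeida \cite{LA} introduced such a potential in the Chern-Simons O(3)-sigma model and reported a BPS kink on numerical grounds. They also evaluated its differential configurational complexity (DCC), a variant of the configurational entropy of Ref.~\cite{GS}. From it they concluded that the model has one type of solution and one phase transition, with no multi-kinks.

In this work we prove existence of topological solutions for the full field equations, and we determine when multi-kinks occur. The proofs cover the logarithmic potential, the self-dual potentials, and essentially every $C^1$ potential with equal values at the two poles. For winding number $N\geq3$ we construct solitons with arbitrarily many kinks (Theorem~\ref{T1}). For $N=1,2$ this is impossible, and we find the order of the largest kink number at small coupling (Theorem~\ref{T2}). Theorem~\ref{T3} shows that the growth conditions in Theorem~\ref{T1} are optimal up to a constant factor. We obtain in particular infinitely many non-BPS solutions at self-dual coupling.

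The obstacle to minimizing the energy is that a kink may shrink to a point. We exclude this by inserting a small harmonic map and proving a strict energy inequality. That strategy is due to Brezis and Coron \cite{BC} and has been used for magnetic skyrmions \cite{Melcher,MSS}. The condition $N\geq3$ also appears in the construction of bubble towers for wave maps \cite{HK}. The new ingredients here are the energy gain supplied by the electric potential and a bound on the number of kinks that is uniform in $N$.

The paper is arranged as follows. Section II sets up the model. Section III examines the BPS equations, constructs the solitons and bounds their kink number. Section IV treats the DCC and the phase transitions, and Sec.~V contains our conclusions.

\section{The gauged O(3)-sigma model with a general potential}

In $(2+1)$D, with signature $(+,-,-)$, consider
\begin{equation}
\mathcal L=\frac12D_\mu\Phi\cdot D^\mu\Phi+\frac\kappa4\varepsilon^{\mu\nu\lambda}A_\mu F_{\nu\lambda}-U(\phi_3),
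\qquad D_\mu\Phi=\partial_\mu\Phi+A_\mu\hat n_3\times\Phi,
\end{equation}
where $|\Phi|=1$ and $\kappa>0$. Throughout the paper we assume that
\begin{equation}\label{hyp}
U\in C^1([-1,1]),\quad \min U=0,\quad U(1)=U(-1),\quad U\text{ vanishes on no interval}.
\end{equation}
For an integer $N\geq1$ we use the ansatz
\begin{equation}
\Phi=(\sin f\cos N\theta,\ \sin f\sin N\theta,\ \cos f),\qquad A_\mu dx^\mu=h\,dt+(a-N)\,d\theta,
\end{equation}
with $f,a,h$ functions of $r$. Negative $N$ is obtained by changing the signs of $a$ and $h$. Writing
\[
s=\sin f,\qquad b=a/r,
\]
we find that the full field equations reduce to
\begin{gather}
f''+\frac{f'}r=\big[(b^2-h^2)\cos f-U'(\cos f)\big]s,\label{feq}\\
\kappa a'=-rhs^2,\qquad \kappa h'=-bs^2.\label{gauge}
\end{gather}
The energy is
\begin{equation}\label{energy}
E=2\pi\int_0^\infty\mathcal E\,r\,dr,\qquad \mathcal E=\tfrac12\big[f'^2+(b^2+h^2)s^2\big]+U(\cos f).
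\end{equation}
By the first equation in (\ref{gauge}), which is Gauss' law, the flux $\Phi_{flux}=2\pi(a(\infty)-N)$ and the charge $\mathcal Q=\int hs^2d^2x$ obey $\mathcal Q=-\kappa\Phi_{flux}$.

By a \emph{soliton} we mean a classical finite-energy solution of (\ref{feq})--(\ref{gauge}) with $s\not\equiv0$ that is continuous at the origin and satisfies
\begin{equation}
f(0)\in\pi\mathbb Z,\qquad a(0)=N,\qquad h(\infty)=0.
\end{equation}
The last condition follows from finite energy unless $\Phi$ tends to a pole; see the proof of Lemma~\ref{L3}. We write $h_0=h(0)$.

A \emph{kink} is a passage of $\Phi$ from one pole to the other. The kink number $K$ is the largest number of non-overlapping intervals in $[0,\infty]$ at whose two ends $\phi_3$ takes the two values $\pm1$. It is gauge invariant.

Fix a vacuum angle, that is, $\alpha\in[0,\pi]$ with $U(\cos\alpha)=0$. For $j\in\mathbb Z$, \emph{sector $j$} consists of the profiles with
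\begin{equation}
f(0)=j\pi,\qquad f(\infty)=\alpha.
\end{equation}
We shall use two increasing homeomorphisms of $\mathbb R$,
\[
\Gamma(t)=\int_0^t|\sin t'|\,dt',\qquad W(t)=\int_\alpha^t\sqrt{2U(\cos t')}\,dt'.
\]
Between consecutive multiples of $\pi$, $\Gamma$ grows by $2$ and $W$ grows by a constant $\sigma>0$.

\section{Solitons for the logarithmic and other potentials}

The potential of Ref.~\cite{LA} is
\begin{equation}\label{logpot}
V(\phi_3)=\frac{\kappa^2}2\phi_3^2\ln\frac{\phi_3^2}{\vartheta^2},\qquad\vartheta>0,
\end{equation}
and $U=V-\min V$ satisfies (\ref{hyp}). The vacua are the circles $\phi_3^2=\vartheta^2/e$ when $\vartheta^2<e$, and the poles when $\vartheta^2\geq e$.

Let us first see why the BPS method is not available. One of the first-order equations of Ref.~\cite{LA} is $\kappa^2F_{12}^2=2(1-\phi_3^2)V$. Its right side is negative for $0<|\phi_3|<\min(1,\vartheta)$. A continuous profile going from $f=0$ to $f=\pi$ must cross this range, so the reported BPS kink does not exist.

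Adding a constant to $V$ does not help. For $\epsilon=\pm1$, put $w=rf'-\epsilon as$. Equations (\ref{feq})--(\ref{gauge}) give
\begin{equation}\label{weq}
rw'=-\epsilon aw\cos f+r^2s\Big[\frac{\epsilon hs^2}\kappa-h^2\cos f-U'(\cos f)\Big].
\end{equation}
Suppose that the BPS equation $w=0$ holds on an interval where $as\neq0$. Then $\kappa h=\epsilon\cos f+\text{const}$ there, and (\ref{weq}) forces $U'$ to be a polynomial on an interval. This is false for (\ref{logpot}). It reflects the known fact that the BPS structure fixes the potential \cite{Ghosh,Arthur}. We therefore work with the second-order equations.

\subsection{Static solutions}

\subsubsection{Asymptotic analysis and integral identities}

Define $H=f'^2+(h^2-b^2)s^2-2U$.

\begin{lemma}\label{L1}
For every soliton, the zeros of $s$ in $(0,\infty)$ are simple and $f$ has a limit at infinity, at which $U$ vanishes. As $r\to0$, for some constant $c$,
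\begin{equation}\label{origin}
f-f(0)=cr^N+O(r^{N+2}),\quad rf'=Ncr^N+O(r^{N+2}),\quad a=N+O(r^{2N+2}).
\end{equation}
The functions $a$ and $h$ are positive and strictly decreasing, and $h<b$. Moreover,
\begin{gather}
\kappa h_0=\int_0^\infty bs^2\,dr,\qquad \kappa Nh_0=\int_0^\infty(b^2+h^2)s^2\,r\,dr,\label{I1}\\
r^2H=2\int_0^r(h^2s^2-2U)\rho\,d\rho=2\int_r^\infty(2U-h^2s^2)\rho\,d\rho,\label{I2}\\
\int_R^\infty(f'^2+2U)\,dr=RH(R)+\int_R^\infty(b^2+h^2)s^2\,dr\qquad(R>0).\label{I3}
\end{gather}
\end{lemma}

\begin{proof}
The right side of (\ref{feq}) is locally bounded by a constant times $|s|$. By Gronwall's inequality, a double zero of $s$ would force $s\equiv0$. Next,
\begin{equation}\label{tail}
\int_R^\infty|W(f)'|\,dr\leq\frac12\int_R^\infty(f'^2+2U)\,dr\leq\frac E{2\pi R}.
\end{equation}
Hence $f(\infty)$ exists, and $U$ vanishes there because $E<\infty$.

Put $u=f-f(0)$ and $\tau=\ln r$. As $\tau\to-\infty$ we have $a=N+O(r^2)$, $u\to0$ and $u_{\tau\tau}=(N^2+o(1))u$. Comparison gives $u=O(r^{N-1/3})$. Since $u_{\tau\tau}-N^2u=O(r^2|u|+|u|^3)$, two applications of variation of constants give the expansions of $f$ and $f'$. Gauss' law then gives that of $a$.

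From (\ref{gauge}),
\begin{equation}\label{prod}
\kappa(ah)'=-(b^2+h^2)s^2r,\qquad \kappa(h^2)'=-2bhs^2,\qquad (a^2)'=r^2(h^2)'.
\end{equation}
The system (\ref{gauge}) is linear in $(a,h)$, so $a$ and $h$ never vanish together. Thus $ah$ is strictly decreasing. If $ah\leq0$ at some point, then $h^2$ is positive and nondecreasing beyond it, contrary to $h(\infty)=0$. So $a$ and $h$ are positive and strictly decreasing, and (\ref{I1}) follows by integration.

We also have $\kappa(b-h)'=(b-h)s^2-\kappa b/r$. If $b\leq h$ at some point, then $b-h$ is negative and decreasing beyond it. This is impossible because $b,h\to0$.

Finally, differentiation gives $rH'=-2(f'^2-b^2s^2)$, and hence
\[
(r^2H)'=2r(h^2s^2-2U),\qquad (rH)'=(b^2+h^2)s^2-f'^2-2U.
\]
The function $r^2H$ vanishes at the origin and has a limit at infinity. The limit is zero because $\int|H|\,r\,dr<\infty$. This proves (\ref{I2}) and (\ref{I3}).
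\end{proof}

By (\ref{origin}), the fields $\Phi$ and $A_\mu$ are $C^1$ across the origin. Elliptic regularity then makes them smooth wherever $U$ is smooth.

The next estimate shows that many kinks force a large electric potential at the center, whatever the value of $N$.

\begin{lemma}\label{L2}
Every soliton satisfies $K\leq1+C\kappa h_0(1+h_0)$, where $C$ depends only on $U$.
\end{lemma}

\begin{proof}
By (\ref{I2}), (\ref{prod}) and $h<b$,
\begin{equation}\label{Hbound}
H\leq h_0^2,\qquad rH\leq2\int_0^rbhs^2\,d\rho\leq\kappa h_0^2.
\end{equation}
Let $M^2=h_0^2+2\max U$. Since $b$ decreases from $\infty$ to $0$, there is an $R$ with $b(R)=M$. For $r\leq R$ we have $f'^2\leq b^2+M^2\leq2b^2$, so (\ref{I1}) gives
\[
\int_0^Rs^2|f'|\,dr\leq\sqrt2\,\kappa h_0.
\]
For $r\geq R$ we have $b^2+h^2\leq2Mb$, so (\ref{I3}) and (\ref{Hbound}) give
\[
\int_R^\infty|W(f)'|\,dr\leq\tfrac12\big(\kappa h_0^2+2M\kappa h_0\big).
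\]
A kink in $[0,R]$ contributes at least $\pi/2$ to the first integral. A kink in $[R,\infty]$ contributes at least $\sigma$ to the second. At most one kink contains $R$ in its interior.
\end{proof}

\subsubsection{Minimization of the energy}

Eliminating $h$ by Gauss' law makes the energy singular at the poles. We avoid this by taking $g=hs$ as the independent variable. A configuration in sector $j$ is a pair $(f,g)$ with $f\in H^1_{\rm loc}(0,\infty)$, $f(0)=j\pi$, $f(\infty)=\alpha$ and finite energy
\begin{equation}\label{Efg}
E(f,g)=\pi\int_0^\infty\big[f'^2+b^2s^2+g^2+2U\big]r\,dr,\qquad a(r)=N-\frac1\kappa\int_0^rgs\,\rho\,d\rho.
\end{equation}
Every sector is nonempty: take $f$ piecewise linear, and if $\sin\alpha\neq0$ choose $g$ so that $a$ vanishes for large $r$. Let $e_j$ be the infimum of $E$ in sector $j$. We call a minimizer a \emph{ground state}.

\begin{lemma}\label{L3}
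If $j\pi=\alpha$, the ground state is the constant vacuum. Otherwise every ground state in sector $j$ is a soliton with $g=hs$ and
\[
K=\big\lfloor|j\pi-\alpha|/\pi\big\rfloor\geq|j|-1.
\]
\end{lemma}

\begin{proof}
The first claim is clear. Let $j\pi\neq\alpha$, so that $s\not\equiv0$.

Vary $g$ by a bounded function $\psi$ with compact support in $(0,\infty)$ and $\int\psi s\,r\,dr=0$. The variation of $a$ then has compact support. If $h_1$ is a primitive of $-bs^2/\kappa$, integration by parts turns stationarity into $\int(g-h_1s)\psi\,r\,dr=0$. Hence $g-h_1s$ is a constant multiple of $s$. Therefore $g=hs$, with $(a,h)$ solving (\ref{gauge}). Since $a(0)=N$, finite energy gives $\int_0^1s^2dr/r<\infty$, so $h_0$ is finite.

Now let $(\tilde f,\tilde g)$ be a configuration in any sector that agrees with $(f,g)$ for large $r$. Put $\tilde s=\sin\tilde f$, $\delta=\tilde a-a$ and $D=\tilde s^2-s^2$, and assume that $\delta=0$ for large $r$. Gauss' law gives
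\[
\tilde g^2-g^2=(\tilde g-h\tilde s)^2-h^2D-2\kappa h\delta'/r.
\]
Integrating the last term by parts, we obtain the exact identity
\begin{equation}\label{exact}
\begin{split}
\frac{\tilde E-E}\pi=\int_0^\infty\Big[&\tilde f'^2-f'^2+(b^2-h^2)D+2U(\cos\tilde f)-2U(\cos f)\\
&+(\tilde g-h\tilde s)^2+\frac{2a\delta D+\delta^2\tilde s^2}{r^2}\Big]r\,dr.
\end{split}
\end{equation}
Fix $\psi_0\in C_c^\infty(0,\infty)$ with $\int\psi_0s\,r\,dr=1$. For $\eta\in C_c^\infty(0,\infty)$ and small $t$, take $\tilde f=f+t\eta$ and $\tilde g=h\tilde s+\beta\psi_0$, with $\beta=O(t)$ chosen so that $\delta=0$ for large $r$. The second line of (\ref{exact}) is $O(t^2)$. The first line then gives the weak form of (\ref{feq}), so $f$ is a classical solution.

Next we show that $h(\infty)=0$. If $\int_1^\infty s^2dr/r<\infty$, the variation of $g$ is admissible without the constraint on $\psi$. It yields $h=\kappa^{-1}\int_r^\infty bs^2\,d\rho$, which tends to zero. If the integral diverges, note from (\ref{prod}) that $ah$ decreases to a finite limit. This limit is zero, because $\int|ah|s^2dr\leq E/2\pi$ while $\int s^2dr=\infty$. Hence $ah\geq0$ and $h^2$ is nonincreasing. Then $\int h^2s^2r\,dr<\infty$ forces $h\to0$.

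Finally, suppose that $f(r_1)=f(r_2)=n\pi$ with $0\leq r_1<r_2\leq\infty$. Since $j\pi\neq\alpha$, one endpoint lies in $(0,\infty)$. Replacing $(f,g)$ by $(2n\pi-f,-g)$ on $(r_1,r_2)$ gives another ground state. It has a corner at that endpoint, because the zeros of $s$ are simple, and this is impossible. So $f$ takes each multiple of $\pi$ at most once. It takes none outside the interval between $j\pi$ and $\alpha$, since it would have to cross such a value twice. This gives the value of $K$.
\end{proof}

The harmonic map of size $\lambda$ has the profile
\begin{equation}
Q_\lambda(r)=2\arctan\big((\lambda/r)^N\big),\qquad rQ_\lambda'=-N\sin Q_\lambda,
\end{equation}
and Dirichlet energy $4\pi N$. Fix a smooth cutoff $0\leq\chi\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{L4}
For all $j$ we have $e_{j\pm1}\leq e_j+4\pi N$. For each $j$ there is a sector $l$ that has a ground state and satisfies
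\begin{equation}\label{split}
e_j=e_l+4\pi N|j-l|.
\end{equation}
\end{lemma}

\begin{proof}
Take $(f,g)$ in sector $j$ and put $u=f-j\pi$. Then $\int_0^1(u'^2+u^2/r^2)\,r\,dr<\infty$. Replace $u$ by $(1-\chi(r/\varepsilon))u$, and replace $g$ by $0$ on $(0,2\varepsilon)$. If $s\not\equiv0$, add an $O(\varepsilon)$ multiple of a function $\psi_0$ as above to $g$, so that $a$ is unchanged for large $r$. The energy changes by $o(1)$ as $\varepsilon\to0$.

On $(0,\varepsilon)$ we now have $f=j\pi$, $g=0$ and $a=N$. Adding $\pm\chi(2r/\varepsilon)Q_\lambda$ to $f$ leads to sector $j\pm1$. As $\lambda\to0$, it costs at most $4\pi N+O(\varepsilon^2)+o(1)$. This proves the first claim.

Let $(f_n,g_n)$ be a minimizing sequence in sector $j$. By the Cauchy-Schwarz inequality, $|a_n-N|\leq Cr$ with $C$ independent of $n$. By (\ref{tail}), the $f_n$ are locally bounded and tend to $\alpha$ at infinity uniformly in $n$. Along a subsequence, $f_n\to f$ locally uniformly and weakly in $H^1_{\rm loc}(0,\infty)$, and $g_n\rightharpoonup g$ in $L^2(r\,dr)$. Consequently $a_n\to a$ locally uniformly, $f(\infty)=\alpha$, and the energy is lower semicontinuous on every interval $(\varepsilon,\infty)$.

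Since $a(0)=N$, finite energy makes $|\Gamma(f)'|=|sf'|$ and $s^2/r$ integrable near the origin. So $f(0)=l\pi$ for some integer $l$. The energy of $(f_n,g_n)$ in $r<\varepsilon$ is at least
\begin{equation}\label{bog}
2\pi\int_0^\varepsilon|a_n\sin f_n\,f_n'|\,dr\geq2\pi(N-C\varepsilon)\,|\Gamma(f_n(\varepsilon))-2j|.
\end{equation}
Letting $n\to\infty$ and then $\varepsilon\to0$ gives $e_j\geq E(f,g)+4\pi N|j-l|$. The first claim gives $e_j\leq e_l+4\pi N|j-l|$. Hence $E(f,g)=e_l$, and (\ref{split}) holds.
\end{proof}

\subsubsection{The energy cost of one more kink}

Let $N\geq3$, and let $\langle\cdot\rangle$ denote the average with respect to the finite measure $\sin^2Q_1\,r\,dr$. In terms of $y=(1-\cos Q_1)/2=1/(1+r^{2N})$, this measure is $\frac2Ny^{-1/N}(1-y)^{1/N}dy$ on $(0,1)$. The moments of the beta distribution give
\begin{equation}\label{moments}
\langle2y\rangle=1-\frac1N,\qquad \gamma_N:=\langle4y^2\rangle=\frac23\Big(1-\frac1N\Big)\Big(2-\frac1N\Big)\geq\frac{20}{27}.
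\end{equation}
The potential enters through
\begin{equation}
\mu_N=\max_\pm\Big\langle\frac{2[U(\pm\cos Q_1)-U(1)]}{\sin^2Q_1}\Big\rangle,\qquad
\mu=\sup_{|x|<1}\frac{2[U(x)-U(1)]}{1-x^2}.
\end{equation}
By (\ref{hyp}), $\mu_N\leq\mu<\infty$.

\begin{lemma}\label{L5}
Let $N\geq3$, and suppose that sector $l$ has a ground state with
\begin{equation}\label{crit}
\kappa^2\mu_N<\kappa^2h_0^2+\gamma_N,
\end{equation}
where $h\equiv0$ for the vacuum. Then $e_{l\pm1}<e_l+4\pi N$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on the ground state. Write $f=l\pi+u$ and $Q=Q_\lambda$. Put $q=\chi Q$, and let $p=(1-\cos Q)/\kappa$ on $[0,2]$ and $p=0$ beyond. We test with
\[
\tilde f=f\pm q,\qquad \tilde g=(h+p)\tilde s+\beta\psi_0.
\]
Here $\psi_0$ is supported in $(3,4)$, and $\beta$ is chosen so that $\delta=0$ for $r\geq4$. For the vacuum we take $\beta=0$; then (\ref{exact}) holds with no condition on $\delta$. We expand (\ref{exact}) as $\lambda\to0$. Integrals without limits are over $[0,2]$.

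On this interval we have $|u|+r|u'|\leq Cr^N$, $|\sin q|+r|q'|\leq C\sin Q$ and $r^N\sin Q\leq2\lambda^N$. Since $D=\sin q\,\sin(q\pm2u)$,
\begin{equation}\label{Dest}
|D-\sin^2q|\leq Cr^N\sin Q,\qquad D=\sin^2Q+O(\lambda^N).
\end{equation}
Also $ps^2=O(\lambda^{2N})$, and therefore
\begin{equation}\label{dest}
\kappa\delta'=-r\big[(h+p)\sin^2Q+O(\lambda^N)\big]\quad\text{on }[0,2].
\end{equation}
It follows that $\beta=O(\lambda^2)$ and that $|\delta|\leq C\min(r^2,\lambda^2)$ everywhere.

\emph{Gradient terms.} We have $\int(q'^2+N^2\sin^2q/r^2)\,r\,dr=4N+O(\lambda^{2N})$. By (\ref{Dest}), the cross terms are bounded by $C\int r^{N-1}\sin Q\,dr=O(\lambda^N|\ln\lambda|)$. By (\ref{origin}), replacing $a^2$ by $N^2$ costs $O(\lambda^N)$. Since $N\geq3$,
\[
\int(\tilde f'^2-f'^2+b^2D)\,r\,dr=4N+o(\lambda^2).
\]

\emph{Potential terms.} The function $F(t)=U(\cos(l\pi+t))$ is even and satisfies $|F'(t)|\leq C|\sin t|$. Hence
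\[
|F(u\pm q)-F(u)-F(q)+F(0)|\leq C\min\{|u|,\ q(|u|+q)\}.
\]
Use the first bound for $r<\sqrt\lambda$ and the second for $r>\sqrt\lambda$. The integral of the left side against $r\,dr$ is then $O(\lambda^{1+N/2}+\lambda^N)=o(\lambda^2)$. With $I=\int_0^\infty\sin^2Q_1\,r\,dr$, rescaling gives
\[
\int2\big[U(\cos\tilde f)-U(\cos f)\big]r\,dr\leq\lambda^2I\mu_N+o(\lambda^2).
\]

\emph{Gauge terms.} The term $\delta^2\tilde s^2/r^2$ contributes $O(\lambda^4|\ln\lambda|)$. Up to $o(\lambda^2)$, the terms $-h^2D$ and $(\tilde g-h\tilde s)^2$ contribute $\int(p^2-h^2)\sin^2Q\,r\,dr$. For the remaining term we use $\kappa p'=-N\sin^2Q/r$, integrate by parts and insert (\ref{dest}):
\[
\int\frac{2a\delta D}r\,dr=-2\kappa\int\delta\,p'\,dr+o(\lambda^2)=-2\int p(h+p)\sin^2Q\,r\,dr+o(\lambda^2).
\]
The gauge terms thus add up to $-\int(h+p)^2\sin^2Q\,r\,dr+o(\lambda^2)$.

Rescaling this integral and collecting the three contributions, we obtain
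\begin{equation}
\tilde E\leq e_l+4\pi N+\pi I\lambda^2\Big[\mu_N-\big\langle(h_0+2y/\kappa)^2\big\rangle\Big]+o(\lambda^2).
\end{equation}
Since $h_0\geq0$, the bracket is negative by (\ref{moments}) and (\ref{crit}).
\end{proof}

\subsection{Existence of multi-kinks}

\begin{theorem}\label{T1}
Let $U$ satisfy (\ref{hyp}), let $\alpha$ be any vacuum angle, and let $N\geq3$.
\begin{enumerate}
\item[(a)] If $\kappa^2\mu_N<\gamma_N$, every sector has a ground state. This holds in particular when $\kappa^2\mu<20/27$.
\item[(b)] There is a constant $C$, depending only on $U$, with the following property. For every $\kappa>0$ and $N\geq C\kappa$, every sector with $|j|\geq C\kappa$ has a ground state. If $U(\pm1)>0$, the restriction on $j$ is unnecessary.
\end{enumerate}
In both cases there are infinitely many gauge-inequivalent solitons of winding number $N$, with unbounded kink number.
\end{theorem}

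\begin{proof}
Given $j$, take the sector $l$ of Lemma~\ref{L4} and a ground state in it. Suppose that this ground state satisfies (\ref{crit}) and that $l\neq j$. Let $l'$ be the neighbor of $l$ in the direction of $j$. By Lemmas~\ref{L4} and~\ref{L5},
\[
e_j\leq e_{l'}+4\pi N(|j-l|-1)<e_l+4\pi N|j-l|=e_j,
\]
which is absurd. So (\ref{crit}) implies that $l=j$, and (a) follows.

For (b) we may assume $\kappa^2\mu\geq20/27$. Then $\mu>0$, and $\kappa$ is bounded below by a positive constant depending on $U$. Suppose that (\ref{crit}) fails, so that $h_0\leq\sqrt\mu$. We derive a contradiction in each of two cases.

\emph{Case $U(\pm1)>0$.} Here $c_0=\min_x[\mu(1-x^2)+2U(x)]$ is positive. Put $R=N/(2\sqrt\mu)$. The last identity in (\ref{prod}) gives $N^2-a(R)^2\leq R^2h_0^2\leq N^2/4$. Hence $b\geq\sqrt\mu$ on $(0,R)$. By (\ref{I2}) and (\ref{I1}),
\[
\tfrac12c_0R^2\leq\int_0^\infty(b^2s^2+2U)\,r\,dr=\kappa Nh_0\leq\kappa N\sqrt\mu.
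\]
Thus $N\leq8\mu^{3/2}\kappa/c_0$, which is excluded when $C$ is large.

\emph{Case $U(\pm1)=0$.} Lemmas~\ref{L2} and~\ref{L3} give $|l|\leq C_1\kappa$, with $C_1$ depending only on $U$. For an integer $n\geq\kappa$ and $R>0$, we build a configuration in sector $\pm n$. Let $f=\pm n\pi$ on $[0,R]$, and let $f$ move linearly by $\pi/2$ on $[R,R+1]$. Keep $f$ constant on $[R+1,R+1+\kappa]$. Choose $g$ supported in this interval so that $a$ falls linearly from $N$ to $0$. Then let $f$ go linearly to $\alpha$ over an interval of length $n$, and stay there.

The terms $f'^2+2U$ contribute $O(Rn+n^2)$ to the energy, and the terms $b^2s^2+g^2$ contribute $O(\kappa N^2/R)$. Taking $R=N\sqrt{\kappa/n}$, we get
\[
e_{\pm n}\leq C_2\big(N\sqrt{\kappa n}+n^2\big),
\]
with $C_2$ depending only on $U$. Choose $n=\lceil A\kappa\rceil$ with $A=1+2C_1+(C_2/\pi)^2$. If $C$ is large, then $|j|\geq n$ and $N\geq C_2n/\pi$, so that $e_{\pm n}\leq2\pi Nn$. Lemma~\ref{L4} now gives
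\[
4\pi N|j-l|\leq e_j\leq2\pi Nn+4\pi N(|j|-n).
\]
Hence $|l|\geq n/2>C_1\kappa$, a contradiction.

The last assertion of the theorem follows from Lemma~\ref{L3}.
\end{proof}

\subsection{Bounds on the number of kinks}

The restriction $N\geq3$ cannot be removed for any potential in our class. The upper bound below applies to all solitons, whether or not they minimize the energy.

\begin{theorem}\label{T2}
Let $N\in\{1,2\}$. There are constants $C,c_1>0$, depending only on $U$, such that the following hold.
\begin{enumerate}
\item[(a)] For all $\kappa>0$, every soliton has $K\leq C(1+|\ln\kappa|)$.
\item[(b)] Any given sector has a ground state once $\kappa$ is small enough. For all small $\kappa$, some ground state has $K\geq c_1|\ln\kappa|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\epsilon=\cos f(0)$ in the definition of $w$. By (\ref{origin}), $w=O(r^{N+2})=o(r^2)$. Put
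\[
\Lambda^2=h_0^2+\frac{h_0}\kappa+\max|U'|,\qquad r_0=\frac1{2\Lambda},\qquad S(r)=\int_0^r|s|\,\frac{d\rho}\rho.
\]
Since $0<a\leq2$, Eq.~(\ref{weq}) gives $(|w|/r^2)'\leq\Lambda^2|s|/r$ almost everywhere. Hence $|w|\leq\Lambda^2r^2S(r)$, and
\[
\int_0^{r_0}|w|\,\frac{dr}r\leq\frac18S(r_0).
\]
On $(0,r_0)$ we also have $a\geq N-h_0r^2/2\kappa\geq7/8$. The function $T=\arccos(\cos f)$ takes values in $[0,\pi]$ and satisfies $\epsilon rT'\geq a|s|-|w|$ almost everywhere. Integration gives $\frac78S(r_0)\leq\pi+\frac18S(r_0)$, so
\begin{equation}\label{core}
S(r_0)\leq\frac{4\pi}3,\qquad\int_0^{r_0}|f'|\,dr\leq\frac{17}8S(r_0)<3\pi.
\end{equation}

Put $z=\kappa h_0$. Using $h<b\leq2/r$ at $r=\kappa$, we find
\[
z=\int_0^\kappa bs^2\,dr+\kappa h(\kappa)\leq\frac{8\pi}3+2\ln_+(2\kappa\Lambda)+2.
\]
Since $\kappa^2\Lambda^2=z^2+z+\kappa^2\max|U'|$, it follows that $z\leq C(1+\ln_+\kappa)$. For $\kappa\geq1$ this bounds $h_0$ by a constant, and Lemma~\ref{L2} gives (a).

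For $\kappa\leq1$ we have $z\leq C$ and $r_0\geq\kappa/C$. Equations (\ref{I1}) and (\ref{I2}) give $r^2H\leq2Nz\leq C$, so $|rf'|\leq C$ for $r\leq1$. Together with (\ref{core}), this leaves at most $C(1+|\ln\kappa|)$ kinks in $[0,1]$. By (\ref{I3}) and (\ref{I1}), $\int_1^\infty(f'^2+2U)\,dr\leq C$. So the number of kinks in $[1,\infty]$ is bounded, and (a) follows.

(b) Fix a small $\eta>0$. Put $r_1=\kappa/\eta^2$, and take $\kappa$ so small that $L=\ln(\eta/2r_1)>0$. Let $f=j\pi+\eta\min(r/r_1,1)$ on $[0,2r_1]$. Let $f$ be linear in $\ln r$ on $[2r_1,\eta]$ and equal to $\alpha$ beyond. Let $g$ be supported in $[r_1,2r_1]$ and constant there, with $a(2r_1)=0$. Then $\int g^2r\,dr=2N^2\eta^4/(3\sin^2\eta)$, and
\[
e_j\leq C\eta^2+\frac{\pi^3(|j|+2)^2}L.
\]
Choose $\eta$ so that $C\eta^2\leq\pi$, and note that $L=|\ln\kappa|+O(1)$.

For fixed $j$ and small $\kappa$ we get $e_j<4\pi$, which forces $l=j$ in (\ref{split}). For $j=\lfloor L/\pi^2\rfloor\geq6$ we get $e_j\leq2\pi j$, which forces $l\geq j/2$. The ground state in that sector $l$ has $K\geq j/2-1$.
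\end{proof}

Both growth conditions in Theorem~\ref{T1}(b) are also necessary, up to the value of the constant, when the vacua are massive poles.

\begin{theorem}\label{T3}
Suppose that $2U(x)\geq m^2(1-x^2)$ with $m>0$. Then every soliton satisfies
\[
N>\sqrt2\,\kappa m,\qquad K>\frac{\kappa m}2-1.
\]
\end{theorem}

\begin{proof}
By (\ref{I2}), $\int(h^2-m^2)s^2r\,dr\geq0$. Hence $h_0>m$, and $h(R)=m$ for some $R$. Taking $h$ as the integration variable, we have
\[
\int_0^{h_0}(h^2-m^2)\frac{r^2}a\,dh\geq0.
\]
Put $\nu=2\kappa/N$. Since $-\kappa h'\leq N/r$ and $a$ decreases, the function $e^{\nu h}r^2/a$ increases with $r$. Let $B$ be its value at $R$. Then $(h^2-m^2)r^2/a\leq B(h^2-m^2)e^{-\nu h}$ on both sides of $R$. Therefore
\[
0<\int_0^\infty(h^2-m^2)e^{-\nu h}\,dh=\frac2{\nu^3}-\frac{m^2}\nu,
\]
which is the first inequality.

For $r\geq R$, the second form of (\ref{I2}) gives $H>0$. Thus $f'^2>b^2s^2+2U-h^2s^2\geq b^2s^2$. So $f$ is monotone on $[R,\infty)$, and
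\[
|\Gamma(f(\infty))-\Gamma(f(R))|\geq\int_R^\infty bs^2\,dr=\kappa m.
\]
Since $f(\infty)\in\pi\mathbb Z$, this interval contains at least $\lfloor\kappa m/2\rfloor$ kinks.
\end{proof}

\subsection{The logarithmic and self-dual potentials}

We now return to (\ref{logpot}). With $t=x^2$,
\[
\frac{2[V(x)-V(1)]}{1-x^2}=\kappa^2\Big[\ln\vartheta^2+\frac{t\ln t}{1-t}\Big],\qquad-1\leq\frac{t\ln t}{1-t}\leq0.
\]
Hence $\mu=\kappa^2\ln\vartheta^2$. For $\vartheta^2>e$, Theorem~\ref{T3} applies with $m^2=\kappa^2(\ln\vartheta^2-1)$. Rescaling $r$ and $h$ shows that the model $(\kappa,\kappa^2U_0)$ is equivalent to $(\kappa^2,U_0)$. So Theorems~\ref{T1}(b) and~\ref{T2} apply with $\kappa^2$ in place of $\kappa$, and with constants depending only on $\vartheta$.

\begin{corollary}\label{C1}
The logarithmic model has the following properties.
\begin{enumerate}
\item[(i)] If $\vartheta^2<e$, then for all $\kappa$ and all $N\geq1$ there is a vortex with $\Phi_{flux}=-2\pi N$.
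\item[(ii)] If $\kappa^4\ln\vartheta^2<20/27$ and $N\geq3$, there are solitons with every kink number $K\geq1$. For $\vartheta\leq1$ this covers all $\kappa$.
\item[(iii)] For arbitrary $\kappa$ and $\vartheta$, there are infinitely many solitons for each $N\geq\max(3,C_\vartheta\kappa^2)$. For $N\leq2$ the kink number is bounded.
\item[(iv)] Solitons with $f(0)=0$ and $f(\infty)=\pi$ require $\vartheta^2\geq e$. In that range they exist under the conditions of (ii), and for $N=1,2$ when $\kappa$ is small. There is no soliton at all if $N\leq\sqrt2\,\kappa^2\sqrt{\ln\vartheta^2-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (i) needs an argument. Take $\alpha=\arccos(\vartheta/\sqrt e)\in(0,\pi/2)$. Since $U$ is even, the map $(f,g)\mapsto({\rm dist}(f,\pi\mathbb Z),\,g\,{\rm sgn}\,s)$ sends every sector into sector $0$ without raising the energy. So $e_0\leq e_l$ for all $l$, and (\ref{split}) with $j=0$ forces $l=0$. Finite energy and $\sin\alpha\neq0$ give $a(\infty)=0$.
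\end{proof}

The theorems also give new solutions for the self-dual potentials \cite{Kimm}.

\begin{corollary}
Let $U=(1-\phi_3^2)(v-\phi_3)^2/2\kappa^2$ with $|v|<1-2/N$. Then there are infinitely many solitons of winding number $N$ that do not solve the BPS equations.
\end{corollary}

\begin{proof}
The hypothesis implies $N\geq3$. By (\ref{moments}),
\[
\kappa^2\mu_N=\max_{d=1\pm v}\langle(2y-d)^2\rangle=\gamma_N+\max_{d=1\pm v}d\Big(d-2+\frac2N\Big)<\gamma_N.
\]
So Theorem~\ref{T1}(a) applies. A ground state with $K\geq2$ crosses a pole at a finite positive radius, which a solution of $rf'=\pm a\sin f$ cannot do.
\end{proof}

\section{DCC of the multi-kinks}

Let $\mathcal F(\boldsymbol\omega)$ be the two-dimensional Fourier transform of the energy density (\ref{energy}). Since $\mathcal E\geq0$, $|\mathcal F|$ is largest at $\boldsymbol\omega=0$. Put $\varphi=\mathcal F/\mathcal F(0)$, which is real and radial. The modal fraction is $\varphi^2$, and the DCC used in Ref.~\cite{LA} is
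\begin{equation}
\mathcal S_C=-\int\varphi^2\ln\varphi^2\,d^2\boldsymbol\omega.
\end{equation}

\begin{theorem}\label{T4}
Fix $U$, $\kappa$ and $N$ as in Theorem~\ref{T1}(a) or (b), and choose a ground state in each sector with $|j|$ large. Each has a finite DCC. As $|j|\to\infty$,
\[
e_j/|j|\to4\pi N,\qquad\mathcal S_C\to\infty.
\]
\end{theorem}

\begin{proof}
By (\ref{origin}) and the field equations, $\mathcal E'$ is bounded on $(0,1]$. For $r\geq1$, Eqs.~(\ref{Hbound}) and (\ref{feq}) bound $f'$ and $f''$, and so $|\mathcal E'|\leq C(|f'|+b|s|)$. Thus $\nabla\mathcal E\in L^2(\mathbb R^2)$. The inequality $-x\ln x\leq tx+e^{-t}$, with $t=|\boldsymbol\omega|^2$, and Plancherel's theorem give $\mathcal S_C<\infty$.

By Lemma~\ref{L4}, $e_j\leq e_0+4\pi N|j|$. Equation (\ref{tail}) with $R=|j|$ then shows that $f(|j|)$ is bounded in $j$. For fixed $\varepsilon\in(0,\kappa)$, the Cauchy-Schwarz inequality gives
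\[
|f(\varepsilon)-f(|j|)|^2\leq\frac{e_j}\pi\ln\frac{|j|}\varepsilon,
\]
so $f(\varepsilon)=o(|j|)$. Gauss' law and $h<N/r$ give $a(\varepsilon)\geq N(1-\varepsilon/\kappa)$. As in (\ref{bog}), the energy in $r<\varepsilon$ is therefore at least $4\pi N(1-\varepsilon/\kappa)|j|-o(|j|)$.

Since $\varepsilon$ is arbitrary, $e_j/|j|\to4\pi N$, and the probability measures $dP_j=\mathcal E\,d^2x/e_j$ converge weakly to the point mass at the origin. Consequently
\[
\sup_{\boldsymbol\omega}\ \sup_{|\boldsymbol\xi|\leq1}|\varphi_j(\boldsymbol\omega+\boldsymbol\xi)-\varphi_j(\boldsymbol\omega)|\leq\int\min(2,r)\,dP_j\to0.
\]
Each $\varphi_j$ equals $1$ at the origin and vanishes at infinity, so it equals $1/2$ on some circle of radius $\omega_j$. The last estimate shows that $\omega_j\to\infty$. It also shows that $\varphi_j\to1/2$ uniformly on the annulus $||\boldsymbol\omega|-\omega_j|\leq1$, whose area is $4\pi\omega_j$. The integrand of $\mathcal S_C$ is nonnegative everywhere, so $\mathcal S_C\to\infty$.
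\end{proof}

The DCC thus takes infinitely many values on the solitons of a single theory with a single winding number.

In Ref.~\cite{LA}, multi-kinks are regarded as the signature of multiple phase transitions. In that sense, Corollary~\ref{C1} shows that the logarithmic model has infinitely many. For $N=1,2$ they appear one after another as the coupling decreases. Let $\kappa_k$ be the supremum of those $\kappa\leq1$ for which a soliton with at least $k$ kinks exists. Theorem~\ref{T2} gives positive constants $C_3$ and $C_4$ such that, for large $k$,
\begin{equation}
e^{-C_3k}\leq\kappa_k\leq e^{-C_4k}.
\end{equation}
So there are infinitely many distinct thresholds, and they accumulate exponentially fast at $\kappa=0$.

\section{Concluding remarks}

We have proved that the Chern-Simons O(3)-sigma model with a logarithmic potential has topological solitons, although none of them is BPS. For $\vartheta\leq1$ the outcome is the same at every coupling: vortices exist for all $N$, and solitons with arbitrarily many kinks exist if and only if $N\geq3$. The mechanism is the electric potential. A small kink of size $\lambda$ gains an energy of order $\lambda^2$ from it. Its interaction with the outer profile is at most of order $\lambda^N$, up to a logarithm, and is negligible when $N\geq3$.

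The same mechanism works for all potentials satisfying (\ref{hyp}). It gives infinitely many solitons whenever $N\geq\max(3,C\kappa)$, and neither the number $3$ nor the linear growth in $\kappa$ can be improved in general.

Our ground states minimize the energy within the symmetric ansatz and within one sector. We make no claim about their stability under perturbations that leave the ansatz. When the vacuum is a pole, there can also be solutions with $A_0(\infty)\neq0$, and Theorems~\ref{T2} and~\ref{T3} do not cover them. These two questions, and the optimal constants in Theorems~\ref{T1}(b) and~\ref{T2}, remain open.

\end{document}
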